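\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\ti}{{\theta_\infty}}
\newcommand{\gi}{{\gamma_\infty}}
\newcommand{\iQ}{\iint_{Q_T}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short existence proof]{A short existence proof for parabolic equations with superlinear singular gradient terms}
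\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Magliocca and Oliva on nonnegative solutions of Cauchy--Dirichlet problems modelled on
\[
u_t-\Delta_pu=g(u)|\N u|^q+h(u)f(t,x)\qquad\text{in }(0,T)\times\Omega,
\]
where $q<p$ is superlinear, $g$ and $h$ may blow up at zero, and the data are unbounded. One estimate, taken above a level that moves with time, covers all the ranges of the parameters. The gradients are shown to converge by means of convex combinations, with no Landes regularization. The original proof uses a lower bound on the spatial summability of $f$ which is missing from its statement. We show that the statement is false whenever this bound fails, and we prove it in every other case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the solvability of parabolic problems whose prototype is
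\begin{equation}\label{model}
\begin{cases}
u_t-\Delta_pu=g(u)|\N u|^q+h(u)f(t,x),\quad u\ge0&\text{in }Q_T=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,x)=u_0(x)&\text{in }\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^N$ is open and bounded, $N>2$, $0<T<\infty$ and $1<p<N$. Two difficulties meet in \eqref{model}. The gradient term is \emph{superlinear}, so the plain energy estimate closes only for small data. The right-hand side is also \emph{singular}, because $g$ and $h$ may be infinite at $u=0$.

\medskip

For $g\equiv h\equiv1$, the critical Lebesgue space for $u_0$ was studied in \cite{BASW} in the case of the Laplacian. General operators were treated in \cite{M}, which carries over to evolution problems the method of \cite{GMP}: one estimates $(u-k)^+$, whose data are small when $k$ is large, and concludes by continuity in time. For $g\equiv0$ and singular $h$ we refer to \cite{dBDC,OP}. Magliocca and Oliva \cite[Theorem 2.3]{MO} proved existence when both difficulties are present, with data of any size in the critical spaces. The later paper \cite{DMS} deals with a coefficient $g$ which grows at infinity.

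The a priori estimates of \cite{MO} take nine lemmas and corollaries. Finite and infinite energy are treated separately, with subcases according to $q$ and to the decay of $h$. The convergence of the gradients is then obtained by adapting a proof from \cite{DPP}, which relies on the Landes regularization \cite{La} and on the decay of the energy between high levels.

\medskip

Our purpose is to prove the same theorem with less. The argument has three parts.
\begin{enumerate}[--]
\item We estimate $z=1+(u-k-kt)^+$. Since $z\ge1$, all its powers can be used in test functions, so finite and infinite energy need not be distinguished. The motion of the level subtracts $k$ from the right-hand side and so removes all bounded errors. Only the inequalities of H\"older, Young and Sobolev are needed.
\item We compare each approximate solution, after a bounded change of unknown, with convex combinations of the whole sequence. These converge strongly and satisfy an equation of the same linear form, which is all that is needed for the gradients to converge.
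\item The single test function $e^{-\lambda u}\dist(x,\partial\Omega)$ gives the bound required for compactness when $\lambda=1$, and controls the singular term as $\lambda\to\infty$.
\end{enumerate}

Several ideas are borrowed. High levels and the continuity argument come from \cite{GMP,M,MO}, and levels linear in time are classical in the maximum principle. The forcing term is estimated at fixed time, as in \cite{DMS}. Testing a difference of equations with a small truncation is the method of Boccardo and Murat \cite{BM} (see also \cite{BDGO}), and the pointwise argument that follows it goes back to \cite{LL}. Mazur's lemma has been used for Galerkin approximations, for instance in \cite{AS}. Decreasing test functions are used to control the region where $u$ is small in \cite{GMM,OP,MO}.

\medskip

The statement in \cite{MO} needs one correction. Read literally, it gives a finite energy solution of the heat equation in dimension three for every source $0\le f\in L^1(\Omega)$, which is false. The missing hypothesis is condition \eqref{Fs} below, and the proof in \cite{MO} uses it (see Remark \ref{rem:F}). We give a counterexample for \emph{every} choice of parameters which violates it. Thus no case in which the theorem holds is left out.

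\medskip

Section \ref{sec:ass} contains the hypotheses and the theorem, and Section \ref{sec:proof} the proof. In Section \ref{sec:strong} we check that the same proof covers strong singularities. The counterexample is in Section \ref{sec:non}, which is not used elsewhere.

\subsection{Notations and preliminaries}

We write $T_k(s)=\max\{-k,\min\{s,k\}\}$, $G_k(s)=(s-k)^+$, $p^*=\frac{Np}{N-p}$ and
\[
V=L^p(0,T;W^{1,p}_0(\Omega)).
\]
A prime on an exponent denotes its conjugate, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. If $T_k(u)\in V$ for all $k$, then $\N u$ is defined as $\N T_k(u)$ on $\{|u|<k\}$. The positive constants $c,M$ may vary from one occurrence to the next and are independent of the indices of all sequences.

We use the usual chain rule, which follows by mollification in time (compare \cite[Lemma 7.1]{DP}). Let $w\in V\cap L^\infty(Q_T)\cap C([0,T];L^1(\Omega))$ satisfy $w_t=\dive A+\mu$ with $A\in L^{p'}(Q_T)^N$ and $\mu\in L^1(Q_T)$. Let $\psi=\Psi'$ be continuous and piecewise $C^1$, let $k\ge0$, and let $\zeta$ be Lipschitz on $\overline{Q_T}$. If $\psi=0$ on $[-kT,0]$, or if $\zeta=0$ on $(0,T)\times\partial\Omega$, then one may \emph{test with} $\vp=\zeta\psi(w-kt)$: for $0<\tau\le T$,
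\[
\Big[\int_\Omega\zeta\Psi(w-kt)\Big]_{t=0}^{t=\tau}-\iint_{Q_\tau}\zeta_t\Psi(w-kt)+\iint_{Q_\tau}A\cdot\N\vp=\iint_{Q_\tau}(\mu-k)\vp .
\]
We also need \cite[Corollary 4]{S}, for the spaces $W^{1,p}_0(\Omega)\Subset L^p(\Omega)\subset W^{1,s}_0(\Omega)'$ with $s>N$.

\begin{theo}[Aubin--Simon]\label{simon}
Let $v_n$ be bounded in $V$ and let $(v_n)_t=\dive A_n+\mu_n$, with $A_n$ bounded in $L^{p'}(Q_T)^N$ and $\mu_n$ bounded in $L^1(Q_T)$. Then a subsequence of $v_n$ converges in $L^p(Q_T)$.
\end{theo}

\section{Assumptions and main result in the mild singular case}\label{sec:ass}

The general problem is
\begin{equation}\label{pb}\tag{P}
\begin{cases}
u_t-\dive a(t,x,u,\N u)=H(t,x,u,\N u),\quad u\ge0&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,x)=u_0(x)&\text{in }\Omega.
\end{cases}
\end{equation}
The Carath\'eodory field $a$ satisfies, for some $\alpha>0$ and $0\le\ell\in L^{p'}(Q_T)$,
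\begin{align}
&a(t,x,s,\xi)\cdot\xi\ge\alpha|\xi|^p,\label{A1}\tag{A1}\\
&|a(t,x,s,\xi)|\le c\big(|s|^{p-1}+|\xi|^{p-1}+\ell(t,x)\big),\label{A2}\tag{A2}\\
&\big(a(t,x,s,\xi)-a(t,x,s,\xi')\big)\cdot(\xi-\xi')>0\quad\text{for }\xi\ne\xi'.\label{A3}\tag{A3}
\end{align}
By \eqref{A1} and continuity, $a(t,x,s,0)=0$.

The function $H:Q_T\times[0,\infty)\times\R^N\to[0,\infty]$ is measurable in $(t,x)$. In $(s,\xi)$ it is continuous for $s>0$ and lower semicontinuous at $(0,0)$. This includes all Carath\'eodory functions, and also the right-hand side of \eqref{model} with the convention $0\cdot\infty=0$. We assume that
\begin{equation}\label{H}\tag{H}
H(t,x,s,\xi)\le g(s)|\xi|^q+h(s)f(t,x)\qquad\text{for }s>0,
\end{equation}
where $g,h:[0,\infty)\to[0,\infty]$ are continuous, finite on $(0,\infty)$, and satisfy, with nonnegative exponents,
\begin{align}
g(s)&=O(s^{-\theta_0}),&h(s)&=O(s^{-\gamma_0})&&\text{as }s\to0,\label{H0}\tag{H$_0$}\\
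g(s)&=O(s^{-\ti}),&h(s)&=O(s^{-\gi})&&\text{as }s\to\infty.\label{Hi}\tag{H$_\infty$}
\end{align}
The exponent $q$ lies in the superlinear range
\begin{equation}\label{Q}\tag{Q}
\max\Big\{\frac{p(1+\ti)}2,\frac{N(p-1+\ti)+p(1+\ti)}{N+2}\Big\}<q<p .
\end{equation}
The initial datum satisfies $0\le u_0\in L^\si(\Omega)$, where
\begin{equation}\label{ID}\tag{ID}
\si=\frac{N(q-p+1-\ti)}{p-q}\quad\text{if }q>p-\frac{N(1-\ti)}{N+1},\qquad \si\in(1,2)\text{ is arbitrary otherwise}.
\end{equation}
We set
\[
\beta=\frac{\si-2+p}{p},\qquad\kappa=1+\frac\si N,\qquad b=p-\frac{N(2-\si)}{N+\si}=p-\frac{2-\si}{\kappa},\qquad\delta=(\si-1-\gi)^+ .
\]
Finally, $0\le f\in L^r(0,T;L^m(\Omega))$ with $r,m\in[1,\infty]$. If $\gi\ge\si-1$ we take $r=m=1$. If $\gi<\si-1$ we require
\begin{gather}
\frac{N(p-2)+p\si}{r}+\frac{N\si}{m}\le N(p-1+\gi)+p\si,\label{F}\tag{F$_{m,r}$}\\
m'(\si-1-\gi)\le\beta p^*.\label{Fs}\tag{F$_*$}
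\end{gather}

\begin{remark}\label{rem:F}
Condition \eqref{Fs} is not printed in \cite[Theorem 2.3]{MO}. It enters the proofs of Lemmas 3.1 and 3.6 there, where a Gagliardo--Nirenberg exponent, which cannot exceed $p^*$, is required to be at least $m'\delta/\beta$. For $p=2$ and $\gi=0$ it appears as a lower bound on $m$ in \cite{DMS}. Proposition \ref{non} shows that it is necessary.
\end{remark}

\begin{remark}\label{rem:exp}
The proof uses the conditions on the exponents only through the following two facts.

First, in both cases of \eqref{ID} we have $\si>1$ and $1-\ti\le\kappa(p-q)$. Hence Young's inequality gives
\begin{equation}\label{young}
z^{1-\ti}|\xi|^q\le\eps|\xi|^p+c_\eps z^{p\kappa}\qquad\text{for }z\ge1,\ \eps>0.
\end{equation}

Second, after lowering $r$ and $m$ we may suppose that they are finite and that, for some $\nu\ge0$,
\begin{equation}\label{nu}
\delta=\nu\si+\frac{p\beta}{r'},\qquad\frac1m+\nu+\frac{p}{p^*r'}=1 .
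\end{equation}
If $\delta=0$, take $\nu=0$. Otherwise let $\omega=\min\{\frac1{r'},\frac{p^*}{pm'}\}$ and $\nu=\frac1{m'}-\frac{p}{p^*}\omega\ge0$. The inequality $\nu\si+\omega p\beta\ge\delta$ is \eqref{F} when $\omega=1/r'$, and it is \eqref{Fs} in the other case. Multiply $\nu$ and $\omega$ by a common factor in $(0,1]$ so that equality holds. Then $\nu+\omega<1$, because $\delta<\min\{\si,p\beta\}$. So $\frac1{r'}=\omega$ and $\frac1{m'}=\nu+\frac p{p^*}\omega$ define finite exponents, no larger than the given ones, which satisfy \eqref{nu}.
\end{remark}

\begin{defin}\label{def}
A nonnegative $u\in L^1(Q_T)$ is a distributional solution of \eqref{pb} if $T_k(u)\in V$ for all $k>0$, both $|a(t,x,u,\N u)|$ and $H(t,x,u,\N u)$ belong to $L^1(0,T;L^1_{\rm loc}(\Omega))$, and
\begin{equation}\label{weak}
-\int_\Omega u_0\vp(0)-\iQ u\vp_t+\iQ a(t,x,u,\N u)\cdot\N\vp=\iQ H(t,x,u,\N u)\vp
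\end{equation}
for all $\vp\in C^\infty_c([0,T)\times\Omega)$.
\end{defin}

\begin{theorem}[Magliocca--Oliva]\label{teo}
Let the assumptions above hold with $\theta_0,\gamma_0\le1$. Then \eqref{pb} has a distributional solution $u\in L^\infty(0,T;L^\si(\Omega))$ such that:
\begin{enumerate}[--]
\item if $\si\ge2$, then $u,\,u^\beta\in V$;
\item if $1<\si<2$, then $u(1+u)^{\beta-1}\in V$ and $|\N u|^{p-1}\in L^{\frac b{p-1}}(Q_T)$; moreover $u\in L^b(0,T;W^{1,b}_0(\Omega))$ when $p>1+\frac{N(2-\si)}{N+\si}$.
\end{enumerate}
\end{theorem}

\section{Proof of the main result}\label{sec:proof}

When $a$ satisfies \eqref{A1}--\eqref{A3}, the right-hand side is a bounded nonnegative Carath\'eodory function and the initial datum is bounded and nonnegative, the classical theory \cite{Li} gives a nonnegative solution in $V\cap L^\infty(Q_T)\cap C([0,T];L^2(\Omega))$. As in \cite{MO}, this is the starting point. Let $u_n$ be such a solution of
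\begin{equation}\label{pn}\tag{P$_n$}
(u_n)_t-\dive a_n=H_n,\qquad u_n(0)=T_n(u_0),
\end{equation}
where
\[
a_n=a(t,x,u_n,\N u_n),\qquad H_n=T_n\big(H(t,x,\max\{u_n,\tfrac1n\},\N u_n)\big).
\]
The assumption $\theta_0,\gamma_0\le1$ serves only to ensure that
\begin{equation}\label{mild}
T_1(u_n)H_n\le c\big((1+u_n)^{-\ti}|\N u_n|^q+f\big).
\end{equation}
The quantity to be estimated is
\[
W_n=(1+u_n)^{\si-2}\big(|\N u_n|^p+(1+u_n)^{p\kappa}\big).
\]
It controls the gradient term, since by \eqref{young}
\begin{equation}\label{grad}
(1+u_n)^{-\ti}|\N u_n|^q\le c(1+u_n)^{1-\si}W_n .
\end{equation}

\subsection{The a priori estimate}

\begin{lemma}\label{est}
We have
\[
\sup_{t\in[0,T]}\int_\Omega u_n(t)^\si+\iQ W_n\le M .
\]
\end{lemma}

\begin{proof}
\emph{Large values of $u_n$.} In this step the constants $c,c_0$ do not depend on the level $k\ge1$. Put
\[
z=1+(u_n-k-kt)^+,\qquad y(t)=\int_\Omega\int_1^{z}(s^{\si-1}-1)\,ds\,dx,\qquad E(t)=\int_\Omega z^{\si-2}|\N z|^p,
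\]
and $\alpha_0=\alpha(\si-1)/4$. Testing \eqref{pn} with $z^{\si-1}-1$ shows that $y$ is absolutely continuous and that
\begin{equation}\label{e1}
y'+4\alpha_0E\le\int_\Omega(H_n-k)(z^{\si-1}-1).
\end{equation}
On $\{z>1\}$ we have $u_n\ge z$ and $\N u_n=\N z$. There \eqref{H}, \eqref{Hi} and \eqref{young} give
\[
H_n\le2\alpha_0z^{-1}|\N z|^p+c_0z^{p\kappa-1}+c_0fz^{-\gi}.
\]
Let $k$ be so large that $k\ge c_0(2^{p\kappa-1}+\sqrt k)$. Then the term $-k$ in \eqref{e1} absorbs the second summand where $z\le2$, and the third where $f\le\sqrt k$. With $f_k=f\chi_{\{f>\sqrt k\}}$, we are left with
\begin{equation}\label{e2}
y'+2\alpha_0E\le c_0\int_{\{z>2\}}z^{\si-2+p\kappa}+c_0\int_\Omega f_kz^\delta .
\end{equation}
The definition of $y$, and Sobolev's inequality for $z^\beta-1$, give
\[
\int_{\{z>2\}}z^\si\le cy,\qquad\Big(\int_{\{z>2\}}z^{\beta p^*}\Big)^{p/p^*}\le cE .
\]
We apply H\"older's inequality, using $\si-2+p\kappa=\frac pN\si+p\beta$ for the first integral and \eqref{nu} for the second:
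\begin{equation}\label{e3}
\int_{\{z>2\}}z^{\si-2+p\kappa}\le cy^{p/N}E,\qquad\int_\Omega f_kz^\delta\le c\|f_k\|_1+c\|f_k\|_m\,y^\nu E^{1/r'}.
\end{equation}
By \eqref{e2}, \eqref{e3} and Young's inequality there is $\eta\in(0,1)$, independent of $n$ and $k$, such that
\begin{equation}\label{e4}
y'+\alpha_0E\le F_k:=c\big(\|f_k\|_1+\|f_k\|_m^r\big)\qquad\text{for a.e.\ $t$ with }y(t)\le\eta .
\end{equation}
Since $r$ and $m$ are finite, dominated convergence lets us fix $k$ so that, for all $n$,
\[
y(0)+\int_0^TF_k\le\int_{\{u_0>k\}}u_0^\si+\int_0^TF_k<\eta .
\]
Then $y$ never reaches $\eta$: integrating \eqref{e4} up to the first such time would give $\eta<\eta$. Hence $y<\eta$ on $[0,T]$ and $\alpha_0\int_0^TE\le\eta$.

Let $K=k(1+T)$. We have $z\le1+u_n\le(1+K)z$ everywhere, and $\N z=\N u_n$ on $\{u_n>K\}$. In view of \eqref{e3}, the lemma is proved except for the integral of $|\N u_n|^p$ over $\{u_n\le K\}$.

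\smallskip
\emph{Small values of $u_n$.} We test \eqref{pn} with $T_K(u_n)\le KT_1(u_n)$ and use \eqref{mild}. The gradient term on $\{u_n>K\}$ is bounded by \eqref{grad} and the first step. Therefore
\[
\alpha\iQ|\N T_K(u_n)|^p\le K\|u_0\|_1+K\iQ T_1(u_n)H_n\le M+M\iQ|\N T_K(u_n)|^q .
\]
As $q<p$, Young's inequality completes the proof.
\end{proof}

\begin{corollary}\label{equi}
The sequence $|\N u_n|^{\min\{b,p\}}$ is bounded in $L^1(Q_T)$. The sequences $a_n$ and $T_1(u_n)H_n$ are bounded in $L^1(Q_T)$ and equi-integrable.
\end{corollary}

\begin{proof}
Let $R_n=\max\{|\N u_n|,(1+u_n)^\kappa\}$. Then $W_n\ge R_n^{p-(2-\si)^+/\kappa}=R_n^{\min\{b,p\}}$. Since $b>p-1$ and $|a_n|\le c(R_n^{p-1}+\ell)$, the claims on $\N u_n$ and $a_n$ follow. For measurable $S\subset Q_T$ and $L>0$, \eqref{mild} and \eqref{grad} give
\[
\iint_ST_1(u_n)H_n\le ML^{1-\si}+c\iint_S\big(|\N T_L(u_n)|^q+f\big).
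\]
The last claim follows, because $\si>1$, $q<p$ and $T_L(u_n)$ is bounded in $V$ for each $L$.
\end{proof}

\subsection{Proof of Theorem \ref{teo}}\label{sec:lim}

Let $d(x)=\dist(x,\R^N\setminus\Omega)$, so that $d>0$ in $\Omega$ and $|\N d|\le1$. Testing \eqref{pn} with $d\,e^{-\lambda u_n}$, $\lambda\ge1$, we get
\begin{equation}\label{exp}
\iQ d\,e^{-\lambda u_n}\big(H_n+\lambda a_n\cdot\N u_n\big)\le\frac{\|d\|_1}\lambda+\iQ e^{-\lambda u_n}|a_n| .
\end{equation}
Both terms on the left are nonnegative.

\begin{lemma}\label{comp}
There is $0\le u\in L^\infty(0,T;L^\si(\Omega))$ with $(1+u)^\beta-1\in V$ such that, along a subsequence, $u_n\to u$ and $\N u_n\to\N u$ a.e.\ in $Q_T$.
\end{lemma}

\begin{proof}
\emph{Convergence of $u_n$.} By the chain rule, $v_n=d\,e^{-u_n}$ satisfies
\begin{equation}\label{lin}
(v_n)_t=\dive A_n+\mu_n,
\end{equation}
where
\[
A_n=-v_na_n,\qquad\mu_n=e^{-u_n}a_n\cdot\N d-v_n(H_n+a_n\cdot\N u_n).
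\]
By Lemma \ref{est} and \eqref{A2}, $v_n$ is bounded in $V\cap L^\infty(Q_T)$ and $A_n$ is bounded in $L^{p'}(Q_T)^N$. By \eqref{exp} with $\lambda=1$ and Corollary \ref{equi}, $\mu_n$ is bounded in $L^1(Q_T)$. Theorem \ref{simon} gives a subsequence with $v_n\to v$ a.e.\ and weakly in $V$. Thus $u_n$ converges a.e.\ to some $u$ with values in $[0,\infty]$. Lemma \ref{est} bounds $u_n$ in $L^\infty(0,T;L^\si(\Omega))$ and $(1+u_n)^\beta-1$ in $V$, so $u$ has the stated regularity. In particular $v=d\,e^{-u}>0$ a.e., and
\begin{equation}\label{gradv}
\N v_n=e^{-u_n}\N d-v_n\N u_n,\qquad\N v=e^{-u}\N d-v\N u .
\end{equation}

\smallskip
\emph{Comparison with convex combinations.} By Mazur's lemma, some finite convex combinations $\bar v_j$ of the $v_n$ converge to $v$ strongly in $V$. Equation \eqref{lin} is linear in $(v_n,A_n,\mu_n)$, so it holds for the corresponding combinations $(\bar v_j,\bar A_j,\bar\mu_j)$, which obey the same bounds. We may assume that $\bar A_j\rightharpoonup A$ in $L^{p'}(Q_T)^N$. Test the equation for $v_n-\bar v_j$ with $T_\eps(v_n-\bar v_j)$. Since $0\le\int_0^sT_\eps\le\eps|s|$, we obtain
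\[
\iQ(A_n-\bar A_j)\cdot\N T_\eps(v_n-\bar v_j)\le\eps\big(\|d\|_1+\|\mu_n-\bar\mu_j\|_{L^1(Q_T)}\big)\le M\eps .
\]
Truncation is strongly continuous in $V$, so letting $j\to\infty$ replaces $(\bar v_j,\bar A_j)$ by $(v,A)$. Next, $T_\eps(v_n-v)\rightharpoonup0$ in $V$ as $n\to\infty$. In this limit we may therefore exchange $A$ for any other field in $L^{p'}(Q_T)^N$. We choose $B=-v\,a(t,x,u,\N u)$, which lies in that space by \eqref{A2}. The result is
\begin{equation}\label{Dn}
\limsup_{n\to\infty}\iint_{\{|v_n-v|<\eps\}}D_n\le M\eps,\qquad\text{where }D_n=(A_n-B)\cdot\N(v_n-v).
\end{equation}

\smallskip
\emph{Convergence of $\N u_n$.} At almost every point, \eqref{gradv} and \eqref{A1}--\eqref{A3} show that along any subsequence:
\begin{enumerate}[(a)]
\item if $|\N u_n|\to\infty$, then $D_n\ge\alpha v_n^2|\N u_n|^p-O(|\N u_n|^{p-1}+|\N u_n|)\to+\infty$;
\item if $\N u_n\to\xi$, then $D_n\to v^2\big(a(t,x,u,\xi)-a(t,x,u,\N u)\big)\cdot(\xi-\N u)\ge0$, with equality only for $\xi=\N u$.
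\end{enumerate}
Hence the negative part $D_n^-$ tends to zero a.e. Moreover $A_n\cdot\N v_n\ge-|A_n|$, so
\[
D_n^-\le|A_n|(1+|\N v|)+|B|\,|\N(v_n-v)| .
\]
The right-hand side is equi-integrable by H\"older's inequality, since one factor of each product is fixed. Thus $D_n^-\to0$ in $L^1(Q_T)$, and \eqref{Dn} holds with $|D_n|$ in place of $D_n$. As $|\{|v_n-v|\ge\eps\}|\to0$, we get $\limsup_n\iQ\min\{|D_n|,1\}\le M\eps$ for every $\eps>0$. So $D_n\to0$ a.e.\ along a subsequence, and then (a) and (b) force $\N u_n\to\N u$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}]
By Lemmas \ref{est} and \ref{comp}, Corollary \ref{equi} and Vitali's theorem, $u_n\to u$ and $a_n\to a(t,x,u,\N u)$ in $L^1(Q_T)$. Almost everywhere on $Z=\{u=0\}$ we have $\N u=0$, and hence $a(t,x,u,\N u)=0$. So \eqref{exp} yields
\begin{equation}\label{small}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\iQ d\,e^{-\lambda u_n}H_n\le\iint_Z|a(t,x,u,\N u)|=0 .
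\end{equation}
For measurable $S\subset Q_T$, splitting at the level $u_n=1/\lambda$ gives
\[
\iint_Sd\,H_n\le e\iQ d\,e^{-\lambda u_n}H_n+\lambda\|d\|_\infty\iint_{S\cap\{u_n>1/\lambda\}}T_1(u_n)H_n .
\]
By \eqref{small} and Corollary \ref{equi}, the sequence $d\,H_n$ is therefore equi-integrable. The choice $S=Z$ also gives $\iint_Zd\,H_n\to0$, because $|Z\cap\{u_n>1/\lambda\}|\to0$. By Fatou's lemma and lower semicontinuity, $H(t,x,u,\N u)=0$ a.e.\ on $Z$. Outside $Z$ we have $H_n\to H(t,x,u,\N u)$ a.e., and Vitali's theorem applies. Altogether,
\[
d\,H_n\to d\,H(t,x,u,\N u)\qquad\text{in }L^1(Q_T),
\]
and \eqref{weak} follows by letting $n\to\infty$ in the weak form of \eqref{pn}.

It remains to read off the regularity. The functions $T_k(s)$ and $s(1+s)^{\beta-1}$, and also $s$ and $s^\beta$ when $\si\ge2$, vanish at zero and have derivatives bounded by $c(1+s)^{\beta-1}$. They are thus Lipschitz functions of $(1+s)^\beta-1$, and their compositions with $u$ belong to $V$. If $\si<2$, then $|\N u|^b\in L^1(Q_T)$ by Corollary \ref{equi} and Fatou's lemma. If in addition $b>1$, it follows that $T_k(u)$ is Cauchy in $L^b(0,T;W^{1,b}_0(\Omega))$ as $k\to\infty$, so $u$ belongs to this space.
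\end{proof}

\section{Existence in the strong singular case}\label{sec:strong}

The same proof gives the companion result \cite[Theorem 4.3]{MO}, in which the boundary condition is imposed on $G_\eps(u)$.

\begin{theorem}\label{teostrong}
Let the assumptions of Section \ref{sec:ass} hold with arbitrary $\theta_0,\gamma_0$. Then there is $0\le u\in L^\infty(0,T;L^\si(\Omega))$ which satisfies \eqref{weak}, with $|a(t,x,u,\N u)|$ and $H(t,x,u,\N u)$ in $L^1(0,T;L^1_{\rm loc}(\Omega))$. For all $k,\eps>0$ we have $T_k(u)\in L^p(0,T;W^{1,p}_{\rm loc}(\Omega))$ and $T_k(G_\eps(u))\in V$, and the two regularity statements of Theorem \ref{teo} hold for $G_\eps(u)$.
\end{theorem}

\begin{proof}
The first step of Lemma \ref{est} does not use \eqref{mild}. Inequality \eqref{mild} still holds with $\chi_{\{u_n>\eps\}}$ in place of $T_1(u_n)$, with a constant depending on $\eps$. So the second step, with the test function $T_K(G_\eps(u_n))$, bounds $W_n\chi_{\{u_n>\eps\}}$ in $L^1(Q_T)$. As in Corollary \ref{equi}, $H_n\chi_{\{u_n>\eps\}}$ is equi-integrable.

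Let $0\le\zeta\in C^1_c(\Omega)$. Testing with $\zeta^pe^{-u_n}$ and dropping the term with $H_n$ gives
\[
\alpha\iQ\zeta^pe^{-u_n}|\N u_n|^p\le c+c\iQ\zeta^{p-1}e^{-u_n}|a_n| .
\]
By \eqref{A2} and Young's inequality, the left-hand side is bounded. Hence, for every open $\Omega'\Subset\Omega$, $W_n$ is bounded in $L^1((0,T)\times\Omega')$ and $a_n$ is equi-integrable there. The convergence arguments of Subsection \ref{sec:lim} use the vanishing of $d$ on the boundary, but not that of $u_n$. They therefore apply on $(0,T)\times\Omega'$, with $d=\dist(\cdot,\R^N\setminus\Omega')$ and with $\chi_{\{u_n>1/\lambda\}}$ in place of $\lambda T_1(u_n)$. Exhausting $\Omega$ and taking a diagonal subsequence, we obtain \eqref{weak}. The regularity of $G_\eps(u)$ follows as before from the bound on $W_n\chi_{\{u_n>\eps\}}$.
\end{proof}

\section{A nonexistence result}\label{sec:non}

We show that \eqref{Fs} cannot be omitted for any value of the parameters, even when $g\equiv0$. Assume that $0\in\Omega$ and consider
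\begin{equation}\label{ex}
u_t-\Delta_pu=\frac{f}{(1+u)^\gi},\qquad f(x)=|x|^{-\lambda}.
\end{equation}
If $0<\lambda<N/m$, then $f\in L^r(0,T;L^m(\Omega))$ for every $r$.

\begin{proposition}\label{non}
Assume \eqref{Q}, \eqref{ID} and $\gi<\si-1$, and let $m$ violate \eqref{Fs}. Then there is $\lambda\in(0,N/m)$ such that \eqref{ex} has no distributional solution with the regularity stated in Theorem \ref{teo}, whatever the initial datum.
\end{proposition}

For example, $N=3$, $p=\si=2$, $q=7/5$, $\ti=\gi=0$, $r=4$ and $m=1$ satisfy all the assumptions other than \eqref{Fs}. In this case \eqref{ex} is the heat equation.

\begin{proof}
Let $\tau=N/(\beta p^*)$. The failure of \eqref{Fs} means that $N/m>p+\tau(p-1+\gi)$. Choose $\eps\in(0,1)$ and $\lambda$ with
\begin{equation}\label{lam}
p+\tau(p-1+\gi+\eps)<\lambda<N/m .
\end{equation}
By \eqref{Q} and Remark \ref{rem:exp}, $2(p-q)<p(1-\ti)\le p\kappa(p-q)$. Hence $p\kappa>2$, and
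\begin{equation}\label{cmp}
p+\tau(p-1)-\frac N\si=\frac{N(\si-1)(p\kappa-2)}{\si p\beta}>0 .
\end{equation}

Suppose that $u$ is such a solution, and put $z=1+u$. The function $\Lambda(t)=\|z^\beta\|_{p^*}+\|\N z^\beta\|_p$ is positive and belongs to $L^p(0,T)$. For small balls $B_\rho$ centred at the origin, Jensen's inequality gives
\begin{equation}\label{jen}
\fint_{B_\rho}z^s\le c\rho^{-\tau s}\Lambda^{s/\beta}\quad(0\le s\le\beta p^*),\qquad\fint_{B_\rho}z^{-s}\ge c\rho^{\tau s}\Lambda^{-s/\beta}\quad(s\ge0),\qquad\fint_{B_\rho}z\le c\rho^{-N/\si}.
\end{equation}
Note that $\Lambda^{(p-1)/\beta}\in L^1(0,T)$, since $p-1<p\beta$. Let $\vp=\vp_1(t)\vp_2(x/\rho)$, where $\vp_1\in C_c^\infty(0,T)$ and $\vp_2\in C^\infty_c(B_2)$ are nonnegative, $\vp_1\not\equiv0$, and $\vp_2=1$ on $B_1$. We claim that, for small $\rho$,
\begin{equation}\label{claim}
I_\rho:=\rho^{-N}\iQ fz^{-\gi-\eps}\vp^p\le c\rho^{-p-\tau(p-1)} .
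\end{equation}

If $\si\ge2$, then $u\in V$, and mollification allows us to test \eqref{ex} with the bounded function $z^{-\eps}\vp^p$. By Young's inequality, the term $\eps z^{-1-\eps}|\N z|^p\vp^p$ absorbs the gradient in the cross term. We get
\[
I_\rho\le c\int_0^T\fint_{B_{2\rho}}\big(z+\rho^{-p}z^{p-1}\big),
\]
and \eqref{claim} follows from \eqref{jen} and \eqref{cmp}.

If $\si<2$, we test with $\vp^p$ and get
\[
I_\rho\le c\int_0^T\fint_{B_{2\rho}}\big(z+\rho^{-1}|\N z|^{p-1}\big).
\]
By H\"older's inequality, \eqref{jen} and the identity $\tau\beta=\frac Np-1$,
\[
\fint_{B_{2\rho}}|\N z|^{p-1}\le c\Big(\fint_{B_{2\rho}}|\N z^\beta|^p\Big)^{\frac1{p'}}\Big(\fint_{B_{2\rho}}z^{(2-\si)(p-1)}\Big)^{\frac1p}\le c\rho^{-(1+\tau)(p-1)}\Lambda^{(p-1)/\beta},
\]
which gives \eqref{claim} again.

On the other hand, the second inequality in \eqref{jen} shows that $I_\rho\ge c\rho^{-\lambda+\tau(\gi+\eps)}$. As $\rho\to0$, this and \eqref{claim} contradict \eqref{lam}.
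\end{proof}

\end{document}
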